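\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vmid}{\mathsf{mid}}
\newcommand{\vout}{\mathsf{out}}
\newcommand{\TM}{\mathit{TM}}
\newcommand{\patrascu}{P\u{a}tra\c{s}cu}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Polynomial Cell-Probe Lower Bounds on\\ Dynamic Minimum-Cost Flow with Long Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study data structures that store a flow network and report the minimum cost of shipping a given demand, while the demand and the arc costs change. Let $n$ be the number of arcs, and suppose that every number fits in a machine word of $w$ bits. The highest unconditional lower bound known on the time per operation for a dynamic graph optimization problem is $\Omega((\log n/\log\log n)^2)$.

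We prove that dynamic minimum-cost flow needs $\Omega(w\log n/\log^2 w)$ cell probes per operation whenever $\log n\le w\le n$. For $w=n$ this is $\Omega(n/\log n)$, within a logarithmic factor of reading the whole network. To our knowledge it is the first polynomial cell-probe lower bound for a dynamic graph optimization problem. The $\Omega(n/\log n)$ bound holds even in the amortized sense, after any polynomial preprocessing, when the only update is an increase of the demand and the only query is whether one fixed arc is used. For the question whether the minimum cost exceeds a given threshold we obtain $\Omega(n^{1/2-\eps})$.

The proofs use a network that applies a prescribed sequence of folds $x\mapsto\min\{x,T-x\}$ to the demand. All the bounds hold for planar networks of treewidth three, and for randomized data structures with two-sided error. The polynomial bounds need words of polynomial length. For $w=\Theta(\log n)$ we obtain $\Omega((\log n/\log\log n)^2)$, and a polynomial bound remains open.
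\end{abstract}

\section{Introduction}

A flow problem is rarely solved only once. The amount to be shipped changes, or the price of an arc does, and the optimal cost is needed again. It can be recomputed from scratch in strongly polynomial time~\cite{tardos}, and in almost linear time when the numbers are polynomially bounded~\cite{ckl22}.

One would rather not start over. Can a data structure follow the change of a single number in time much smaller than the size of the network? There are positive results for arc insertions with polynomially bounded numbers, when the task is to detect that the cost has fallen below a fixed threshold~\cite{ckl24}. In general the answer is believed to be no, but the evidence is conditional~\cite{abboud-dahlgaard,dahlgaard}, and two of the conjectures on which such evidence is commonly built were recently refuted~\cite{avw}.

The unconditional bounds are far lower. Yu~\cite{yu} proved a logarithmic bound for dynamic planar minimum-cost flow. Larsen and Yu~\cite{larsen-yu} gave the first superlogarithmic bound for a dynamic graph problem, and Ko~\cite{ko-disj,ko-amortized} raised it to $\Omega((\log n/\log\log n)^2)$ for reachability, planar distances and many other problems. Proving a polynomial bound is a long-standing open problem~\cite{patrascu-towards}. It is usually posed for words of $w=\Theta(\log n)$ bits. With longer words, polynomial bounds are known for algebraic problems over large fields~\cite{miltersen,fhm,cgl} and for access to compressed strings~\cite{cvy}. For graph optimization problems, as far as we know, the question was open at every word size.

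We answer it for minimum-cost flow with long words. Every capacity, cost, demand and answer occupies a single word, so neither the input nor the output of an operation is expensive to handle. We show that for $w=n$ an operation nevertheless needs $\Omega(n/\log n)$ probes in the cell-probe model. Hence no word RAM algorithm, with any instruction set, maintains the minimum cost in time $O(n^{1-\eps})$ per operation regardless of the magnitude of the numbers.

The hardness is already present when the network is fixed and only the demand $F$ varies. Zadeh~\cite{zadeh} showed that the minimum cost, as a function of $F$, can have exponentially many linear pieces. This rules out listing the pieces, but it leaves open whether some other polynomial-size representation can be evaluated quickly. Theorem~\ref{thm:static} shows that none can: a structure of $S$ cells needs $\Omega(w/\log S)$ probes, even to tell whether one fixed arc is used. When costs may change as well, Theorem~\ref{thm:dynamic} gives $\Omega(w\log n/\log^2w)$ probes per operation for all $\log n\le w\le n$. At $w=\Theta(\log n)$ this reaches the level of Ko's bounds on networks of treewidth three. Theorem~\ref{thm:threshold} treats queries that only compare the cost with a threshold.

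Our networks are built from the counting gadget of Disser and Skutella~\cite{disser-skutella}, a simplified form of Zadeh's network. We let its capacities be arbitrary, and show that it then applies any given sequence of folds $x\mapsto\min\{x,T-x\}$ to the demand. Folds are expressive enough to add up a selected subset of stored numbers with alternating signs, and to evaluate the Thue--Morse sequence at the result. This sequence has exponentially small Fourier coefficients, and that is what makes a one-bit answer hard to find.

We do not prove a polynomial bound for $w=\Theta(\log n)$. Section~\ref{sec:optimality} shows that when only the demand varies, both the capacities and the costs must be large for the problem to be hard.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $n$ is sufficiently large, and $\log n\le w\le n$ throughout.

We work in the cell-probe model of Yao~\cite{yao}. The memory consists of cells of $w$ bits with $w$-bit addresses. An operation is charged for the cells it reads or writes, and for nothing else. A randomized data structure has free access to one random string, shared by the preprocessing and all operations. On every fixed input, each query may err with probability at most $1/3$. Probe bounds are worst case unless we say otherwise.

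A \emph{network} is a directed multigraph with at most $n$ arcs, two terminals (a source and a sink), and nonnegative integer capacities and costs. We write $\opt(F)$ for the minimum cost of a flow of value $F$, and call $F$ the \emph{demand}. In our instances all demands are feasible, and all capacities, costs, demands and optimal costs are below $2^w$.

\begin{definition}[Dynamic Minimum-Cost Flow]
A network is preprocessed at no charge. An update sets the demand $F$, or sets the cost of one arc. A query returns $\opt(F)$.
\end{definition}

\begin{definition}[Demand Oracle]
A network with one marked arc is stored in $S\ge2$ cells. A \emph{value query} gives an integer $F$ and asks for $\opt(F)$. An \emph{arc query} gives $F$ and asks whether some optimal flow of value $F$ uses the marked arc. A \emph{threshold query} gives $F$ and $C$ and asks whether $\opt(F)\le C$.
\end{definition}

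We call a network \emph{narrow} if its underlying graph, together with an extra edge between the terminals, is planar and has treewidth at most three. Gluing two graphs along an edge preserves both properties. Therefore series and parallel compositions of narrow networks are narrow.

The static lower bound goes through the following problem. Let $k$ be even and $M=2^k$. For an integer $z$, let $s(z)$ be the number of ones in the binary expansion of $z\bmod M$, and let $\theta(z)=(-1)^{s(z)}$. For $v\in\{0,1\}^k$ define $\sigma(v)\in\{0,\pm1\}^k$ by $\sigma(v)_j=v_j(-1)^{v_1+\dots+v_{j-1}}$.

\begin{definition}[Shifted Thue--Morse, $\TM_k$]
The data is a vector $y\in\{0,\dots,M-1\}^k$. A query consists of $v\in\{0,1\}^k$ and $g\in\{0,\dots,M-1\}$, and its answer is $\theta(g+\langle\sigma(v),y\rangle)$.
\end{definition}

\section{Lower Bound for Demand Oracles}\label{sec:static}

Section~\ref{sec:reduction} builds the networks and reduces $\TM_k$ to arc queries. Section~\ref{sec:tm} proves that $\TM_k$ is hard, and Section~\ref{sec:together} chooses the parameters.

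\subsection{Reduction from Shifted Thue--Morse}\label{sec:reduction}

Let $T_1,\dots,T_K$ be positive integers. The \emph{orbit} of a demand $F$ is the sequence
\[
x_K=F,\qquad x_{i-1}=\min\{x_i,\,T_i-x_i\}\quad(i=K,\dots,1).
\]
We call the $i$-th step a \emph{fold} with parameter $T_i$. The orbit never increases. We call $F$ \emph{admissible} if $x_0\ge0$.

Fix an integer $\Lambda\ge0$ and put $p_i=(\Lambda+1)(2^i-1)$. The \emph{folding network} has vertices $\vin_i,\vout_i$ for $0\le i\le K$ and $\vmid_i$ for $1\le i\le K$. Its source is $\vin_K$ and its sink is $\vout_K$. For each $i\ge1$ it has four arcs:
\[
\begin{array}{lcc}
\text{arc}&\quad\text{capacity}\quad&\text{cost}\\ \hline
\vmid_i\to\vin_{i-1}&\lceil T_i/2\rceil&0\\
\vout_{i-1}\to\vout_i&\lfloor T_i/2\rfloor&0\\
\vmid_i\to\vout_{i-1}&T_K&p_i\\
\vin_{i-1}\to\vout_i&T_K&p_i
\end{array}
\]
It also has $K+1$ \emph{tolls}. Toll $0$ leads from $\vin_0$ to $\vout_0$, and toll $i\ge1$ leads from $\vin_i$ to $\vmid_i$. A toll is a bundle of parallel arcs. Unless specified otherwise, it is one arc of capacity $T_K$. The arcs of tolls $0,\dots,K-1$ must have costs in $[0,\Lambda]$. Let $\phi_i(z)$ be the least cost of sending $z$ units through toll $i$.

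The network is narrow. Indeed, level $i$ is added by gluing a $K_4$ along $\vin_{i-1}\vout_{i-1}$, and then a triangle along $\vmid_i\vout_i$. Apart from the tolls, the case $T_i=2^i$ is essentially the gadget of~\cite{disser-skutella}.

\begin{lemma}[Folding]\label{lem:fold}
Let $F$ be an admissible integer demand, and suppose that toll $i$ has capacity at least $x_i$ for every $i$. Then every optimal flow of value $F$ sends exactly $x_i$ units through toll $i$, and
\begin{equation}\label{eq:opt}
\opt(F)=\sum_{i=1}^Kp_i(x_i-x_{i-1})+\sum_{i=0}^K\phi_i(x_i).
\end{equation}
If all $T_i$ are even, this also holds for real $F$.
\end{lemma}

\begin{proof}
Consider a flow of value $F$, and let $z_i\ge0$ be the amount in toll $i$, so $z_K=F$. Let $a$ and $b$ be the amounts on $\vmid_i\to\vout_{i-1}$ and $\vin_{i-1}\to\vout_i$. By conservation, $a+b=z_i-z_{i-1}$, and the two free arcs of level $i$ carry $z_{i-1}+b$ and $z_{i-1}+a$. Values $a,b\ge0$ that respect the capacities exist exactly when
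\[
z_{i-1}\le f_i(z_i),\qquad\text{where }f_i(z)=\min\{z,\,T_i-z,\,\lfloor T_i/2\rfloor\}.
\]
The function $f_i$ is $1$-Lipschitz. It agrees with the $i$-th fold on the integers, and everywhere if $T_i$ is even. In particular the orbit is realized by a flow whose cost is the right-hand side of~\eqref{eq:opt}.

Put $q_i=p_{i+1}-p_i=(\Lambda+1)2^i$ and $\psi_i(z)=q_iz-\phi_i(z)$, where $\phi_i$ is extended to a continuous function that is constant outside its domain. The cheapest flow with toll amounts $z_i$ costs
\begin{equation}\label{eq:cost}
p_KF+\phi_K(F)-\sum_{i<K}\psi_i(z_i).
\end{equation}
For $i<K$ the slopes of $\psi_i$ lie in $[q_i-\Lambda,q_i]$. Define $V_0=0$ and $V_{i+1}(z)=(\psi_i+V_i)(f_{i+1}(z))$. By induction $V_i$ is $p_i$-Lipschitz. Hence the slopes of $\psi_i+V_i$ are at least $q_i-\Lambda-p_i=1$, and this function is strictly increasing. A second induction now gives $\sum_{j<i}\psi_j(z_j)\le V_i(z_i)$, with equality exactly when $z_{j-1}=f_j(z_j)$ for all $j\le i$. Taking $i=K$ shows that the orbit is the unique minimizer of~\eqref{eq:cost}.
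\end{proof}

\begin{example}
Take $T_2=4$, $T_1=2$, $\Lambda=0$ and free tolls, so $p_1=1$ and $p_2=3$. For $F=0,1,2,3,4$ the pair $(x_1,x_0)$ is $(0,0),(1,1),(2,0),(1,1),(0,0)$, and $\opt(F)$ is $0,0,2,6,12$. Toll $0$ is used exactly when $F=1$ or $F=3$.
\end{example}

From here on we only have to design sequences of folds. The next one has three stages. The first computes $g+\langle\sigma(v),y\rangle$, the second moves its Thue--Morse value into the parity of the flow, and the third discards everything except that parity.

\begin{lemma}[Reduction from $\TM_k$]\label{lem:reduction}
Let $k$ be even and sufficiently large. There are demands $F(v,g)$, and for every $y$ there is a folding network with $2k+O(\log k)$ folds and numbers at most $2^{5k+O(\log k)}$, with the following property. At demand $F(v,g)$, toll $0$ carries no flow if the answer to the query $(v,g)$ is $1$, and one unit if it is $-1$. The same bit is the parity of $\opt(F(v,g))$. The demands do not depend on $y$.
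\end{lemma}

\begin{proof}
Let $u$ be the least power of two with $u\ge4k$, let $m$ be least with $2^m\ge(2k+1)M$, and put $W=u2^m$. We list the folds in the order in which they act on the demand.

\emph{Stage 1.} For $j=k,\dots,1$ fold with parameter $T=4^jW+uy_j$. To define the demand, put
\[
\xi_0=u(kM+g)+u/2,\qquad
\xi_j=\begin{cases}\xi_{j-1}&\text{if }v_j=0,\\4^jW-\xi_{j-1}&\text{if }v_j=1,\end{cases}
\qquad F(v,g)=\xi_k .
\]
Then $0\le\xi_j\le4^jW$. Let $e_k=0$, and let $e_{j-1}=e_j$ if $v_j=0$ and $e_{j-1}=uy_j-e_j$ if $v_j=1$. Then $|e_j|\le ukM\le W/2$.

Suppose that the value entering fold $j$ is $x=\xi_j+e_j$, as it is for $j=k$. In both cases, one of $x$ and $T-x$ equals $\xi_{j-1}+e_{j-1}$. This number is at most $4^{j-1}W+W/2\le T/2$, so it is the result of the fold. Since $e_0=u\langle\sigma(v),y\rangle$, the stage ends with
\[
x=uz^*+u/2,\qquad z^*=kM+g+\langle\sigma(v),y\rangle\in[0,2^m).
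\]

\emph{Stage 2.} For $i=m,\dots,1$ fold with parameter $T=u2^i+c_i$, where $c_i=\min\{i,k\}\bmod2$. We maintain that the value entering fold $i$ is $x=uz+u/2+e$, where $0\le z<2^i$ is an integer and $|e|$ is at most the number of odd parameters met so far. That number is at most $k\le u/4$.

If $z<2^{i-1}$ then $x\le T/2$, and nothing changes. Otherwise $x\ge T/2$, and the fold replaces $z$ by $2^i-1-z$ and $e$ by $c_i-e$. This complements $\min\{i,k\}$ of the lowest $k$ bits of $z$. So $s(z)$ and $x$ both change by $c_i$ modulo $2$, and the parity of $x+s(z)$ is invariant. Initially $x$ is even and $z=z^*$, and finally $z=0$. The stage therefore ends with $x\in[0,u]$ and $x\equiv s(z^*)\pmod2$.

\emph{Stage 3.} Fold with the parameters $u,u/2,\dots,2$. These folds preserve the parity, and they leave $x_0\in\{0,1\}$. Thus the demand is admissible, and $(-1)^{x_0}=\theta(z^*)$, which is the answer to the query.

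Take $\Lambda=1$, give toll $0$ cost $1$, and make the other tolls free. All $p_i$ are even, so Lemma~\ref{lem:fold} gives both claims. There are $K=k+m+\log u=2k+O(\log k)$ folds. Capacities and demands are at most $2^{3k+O(\log k)}$, and $\opt(F)\le(p_K+1)F\le2^{5k+O(\log k)}$.
\end{proof}

\subsection{Lower Bound for Shifted Thue--Morse}\label{sec:tm}

We first bound the correlation of the answer with any rectangle. The estimate on the Fourier coefficients goes back to Gelfond~\cite{gelfond}. The rest is a moment argument, in the spirit of the bounds for vector-matrix-vector products in~\cite{cklm}. All expectations below are over uniform choices.

\begin{lemma}\label{lem:rectangle}
Let $d=k/2$ and $\eta=2(4/5)^{d}$. For every function $a(v,g)\in[-1,1]$ and every set $Y$ of data vectors of density $\mu$,
\[
\E_{v,g,y}\big[a(v,g)\,\mathbf 1_Y(y)\,\theta(g+\langle\sigma(v),y\rangle)\big]\le\eta\,\mu^{1-1/d}.
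\]
\end{lemma}

\begin{proof}
View $\theta$ as a function on $\mathbb Z_M$. Its normalized Fourier coefficient at $\xi$ factors over the $k$ bits, and has modulus $\prod_{j<k}|\sin(\pi2^j\xi/M)|$. Since $|\sin\alpha\sin2\alpha|\le4/(3\sqrt3)<4/5$, every coefficient has modulus at most $\lambda=(4/5)^d$.

Put $\varphi_v(z)=\E_g[a(v,g)\theta(g+z)]$. Then $|\varphi_v|\le1$, and Parseval's identity gives $\E_z|\varphi_v(z)|\le(\E_z\varphi_v(z)^2)^{1/2}\le\lambda$. Let $\Phi(y)=\E_v|\varphi_v(\langle\sigma(v),y\rangle)|$. By H\"older's inequality the expectation in the lemma is at most $\mu^{1-1/d}(\E_y\Phi(y)^d)^{1/d}$. Moreover,
\[
\E_y\Phi(y)^d=\E_{v^1,\dots,v^d}\,\E_y\prod_{i=1}^d\big|\varphi_{v^i}(\langle\sigma(v^i),y\rangle)\big| .
\]
Call $i$ \emph{fresh} if $v^i$ is outside the $\mathbb F_2$-span of $v^1,\dots,v^{i-1}$. We have $\sigma(v)\equiv v\pmod2$. So the matrix whose rows are the $\sigma(v^i)$ with $i$ fresh has an odd maximal minor, and this minor is invertible modulo $M$. Hence the inner products with $i$ fresh are independent and uniform in $\mathbb Z_M$. Bounding the other factors by $1$, the inner expectation is at most $\lambda^r$, where $r$ is the number of fresh indices.

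Whatever the earlier vectors are, $i$ fails to be fresh with probability at most $2^{d-k}\le\lambda$. Therefore $\E[\lambda^r]\le(2\lambda)^d=\eta^d$.
\end{proof}

\begin{lemma}\label{lem:tm}
Suppose that a data structure for $\TM_k$ has $S$ cells, makes at most $t$ probes, and is correct with probability $(1+\gamma)/2$ over its random string and uniform $y,v,g$. Then
\[
\gamma\le2(4/5)^{k/2}\,S^t\,2^{2wt/k}.
\]
\end{lemma}

\begin{proof}
Fix the best random string, and assume that every query makes exactly $t$ probes. A \emph{transcript} $\pi$ is a sequence of $t$ addresses together with $t$ contents. Let $Y_\pi$ be the set of $y$ whose memory agrees with $\pi$, and let $\mu_\pi$ be its density. Let $a_\pi(v,g)$ be the output of the query $(v,g)$ if, on receiving the contents in $\pi$, it probes the addresses in $\pi$. Otherwise let $a_\pi(v,g)=0$.

The output on any input is $\sum_\pi a_\pi(v,g)\mathbf 1_{Y_\pi}(y)$. So Lemma~\ref{lem:rectangle} gives $\gamma\le\eta\sum_\pi\mu_\pi^{1-1/d}$. There are at most $S^t2^{wt}$ transcripts. Transcripts with the same addresses have disjoint sets $Y_\pi$, so $\sum_\pi\mu_\pi\le S^t$. By H\"older's inequality,
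\[
\sum_\pi\mu_\pi^{1-1/d}\le(S^t2^{wt})^{1/d}(S^t)^{1-1/d}=S^t2^{wt/d}.
\]
Substituting $d=k/2$ proves the lemma.
\end{proof}

\subsection{Putting it Together}\label{sec:together}

\begin{theorem}\label{thm:static}
Let $\log n\le w\le n$. A demand oracle with $S$ cells needs $\Omega(w/\log S)$ probes for arc queries, and also for value queries, even on narrow networks.

In particular, for $w=n$ and polynomial space it needs $\Omega(n/\log n)$ probes.
\end{theorem}

\begin{proof}
Let $k$ be the largest even integer that is at most $w/16$. A network with $K$ folds and single-arc tolls has $5K+1$ arcs. So the networks of Lemma~\ref{lem:reduction} have at most $16k\le n$ arcs, and their numbers are below $2^w$. Mark toll $0$. The oracle then solves $\TM_k$ with $\gamma\ge1/3$. Since $w/k=O(1)$, Lemma~\ref{lem:tm} gives $t(\log S+O(1))=\Omega(k)$.
\end{proof}

Writing to memory between queries does not help, even when the demand moves in one direction only.

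\begin{corollary}\label{cor:amortized}
Let $w=\omega(\log n)$ and $w\le n$. Consider a data structure whose preprocessing writes polynomially many cells of an initially blank memory. For some narrow network and some $n$ increasing demands, each followed by one query, it makes $\Omega(nw/\log n)$ probes in expectation. This holds for arc queries and for value queries.
\end{corollary}

\begin{proof}
Take $k$ as above, and let $P=2\cdot4^kW$, so that $F(v,g)\le P/2$. Put the folds with parameters $2^iP$, for $i=\lceil\log n\rceil,\dots,0$, in front of Stage~1. As $\log n=o(k)$, the network still has at most $n$ arcs and numbers below $2^w$. For $0\le j<n$, the new folds take $jP+F(v,g)$ to a number in $[0,P/2]$ that is congruent to $\pm F(v,g)$ modulo $P$. That number is $F(v,g)$.

Choose $y$ uniformly. In round $j$ use the demand $jP+F(v^j,g^j)$, where the pairs $(v^j,g^j)$ are independent and uniform. Let $Z$ be the expected total number of probes. We may assume $Z\le nw$. Some round $j$ has expected cost at most $Z/n$. By Markov's inequality, with probability at least $1-\frac1{100}-\frac1{10}$, all rounds together make at most $100nw$ probes and round $j$ makes at most $10Z/n$.

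We obtain a static structure for $\TM_k$, with the earlier rounds as part of its random string. It stores the cells written before round $j$ in a dictionary with constant lookup time~\cite{fks}, and stores nothing if the earlier rounds made more than $100nw$ probes. A query simulates round $j$, keeps its writes to itself, and gives up after $10Z/n$ simulated probes. This structure has polynomial size, makes $O(Z/n+1)$ probes, and has $\gamma\ge1/10$. Lemma~\ref{lem:tm} gives $Z/n=\Omega(w/\log n)$.
\end{proof}

\section{Lower Bound for Shorter Words}\label{sec:dynamic}

Theorem~\ref{thm:static} weakens as the word shrinks, and for polynomial space it says nothing at $w=\Theta(\log n)$. Cost updates give a bound that is useful at every word size. We put layers of geometrically growing size in series, so that one demand queries all of them, and show that every layer requires its own probes.

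\subsection{The Network}

Put $k=\lfloor w/12\rfloor$ and $n'=\min\{n,2^k\}$, and let $\beta$ be the least power of two above $w^3$. Let $L\ge1$ be the largest integer with $12k\beta^{L-1}\le n'$. Then $n'<\beta^{L+1}$, so
\begin{equation}\label{eq:layers}
L\ge\frac{\log n'}{2\log\beta}=\Omega\left(\frac{\log n}{\log w}\right).
\end{equation}
Put $R_\ell=\beta^\ell$ for $0\le\ell<L$, and put $\Delta=2^kR_{L-1}\le2^{2k}$ and $\Lambda=2^{4k}-1$.

The next lemma hides vectors in the arc costs so that marginal costs are signed sums of their entries. For a single gadget this is due to Disser and Skutella~\cite{disser-skutella}.

\begin{lemma}\label{lem:layers}
There is a narrow network with at most $n$ arcs in which each pair $(\ell,j)$, with $0\le\ell<L$ and $0\le j<R_\ell$, owns $k$ arcs. For every choice of cost vectors $y_{\ell,j}\in\{0,\dots,\Lambda\}^k$ on these arcs, all numbers are below $2^w$, and for every integer $0\le F<\Delta$,
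\[
\opt(F+1)-\opt(F)=c(F)+\sum_{\ell<L}\big\langle\sigma_\ell(F),\,y_{\ell,j_\ell(F)}\big\rangle .
\]
The functions $c$, $j_\ell$ and $\sigma_\ell$ do not depend on the cost vectors. For uniform $F$, the pair $(j_\ell(F),\sigma_\ell(F))$ is uniform on $\{0,\dots,R_\ell-1\}\times\{\pm1\}^k$.
\end{lemma}

\begin{proof}
Let $U_\ell=\Delta/R_\ell$, a multiple of $2^k$. \emph{Counter} $(\ell,j)$ is the folding network with the even parameters $T_i=2^{i-k}U_\ell$, for $1\le i\le k$. The entries of $y_{\ell,j}$ are the costs of its tolls $0,\dots,k-1$, and toll $k$ costs $j(2p_k+1)$. The counter can carry exactly the demands in $[0,U_\ell]$, and all of them are admissible.

Fold $i$ maps each half of $[0,T_i]$ isometrically onto $[0,T_i/2]$, and reverses the second half. Cut $[0,U_\ell]$ into $2^k$ equal intervals, whose endpoints are integers. On each interval every $x_i$ is linear with slope $\pm1$. The vector $\sigma$ of the slopes of $x_0,\dots,x_{k-1}$ takes each value in $\{\pm1\}^k$ on exactly one interval. By~\eqref{eq:cost}, the marginal cost of the counter on that interval is
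\[
j(2p_k+1)+p_k-\sum_{i<k}q_i\sigma_i+\langle\sigma,y_{\ell,j}\rangle .
\]
The $i$-th entry of $y_{\ell,j}$ lies in $[0,q_i]$, and $\sum_{i<k}q_i=p_k$. So the marginal cost lies between $j(2p_k+1)$ and $j(2p_k+1)+2p_k$.

\emph{Layer} $\ell$ is the parallel composition of the counters $(\ell,j)$. Their marginal costs lie in disjoint ranges, so an optimal flow fills them in the order of $j$. Between $F$ and $F+1$ only the flow in counter $j_\ell(F)=\lfloor F/U_\ell\rfloor$ changes, and it stays in one interval. Let $\sigma_\ell(F)$ be the slope vector of that interval. The network is the series composition of the layers, whose costs add up. This gives the formula and the uniformity.

There are $\sum_\ell R_\ell(5k+1)\le12kR_{L-1}\le n$ arcs. Since $p_k<2^{5k}$, the total marginal cost is below $2^{5k+1}\sum_\ell R_\ell\le2^{6k}$. So all numbers are at most $2^{8k}<2^w$.
\end{proof}

\subsection{The Lower Bound for One Epoch}

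We use the chronogram method of Fredman and Saks~\cite{fredman-saks} with an encoding argument as in Larsen~\cite{larsen}. To spread the encoded queries over many counters we consider one query per counter simultaneously, as \patrascu\ and Thorup~\cite{patrascu-thorup} do.

Fix a data structure that makes at most $t\le w^2$ probes per operation. Initially all $y_{\ell,j}$ are zero. For $\ell=L-1,\dots,0$, \emph{epoch} $\ell$ sets the $kR_\ell$ variable costs of layer $\ell$ to independent uniform values in $\{0,\dots,\Lambda\}$. A cell \emph{belongs} to the last epoch that wrote it, if there is one.

After the epochs we run the \emph{test} of a uniform integer $F\in[0,\Delta)$: set the demand to $F$, query, set it to $F+1$, and query again. The test is \emph{correct} if both answers are, which happens with probability at least $1/3$. Put $\tau=\lfloor k/(16\log w)\rfloor$.

\begin{lemma}\label{lem:epoch}
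For every $\ell$, the probability that the test is correct and probes at most $\tau$ cells belonging to epoch $\ell$ is at most $1/6$.
\end{lemma}

\begin{proof}
Suppose otherwise. Fix the random string and the costs of the other layers so that the probability still exceeds $1/6$. Write $R=R_\ell$, and let $y$ be the vector of the $kR$ costs set in epoch $\ell$. Call $F$ \emph{good} for $y$ if the event in the lemma occurs. Call $y$ \emph{heavy} if at least a $1/12$ fraction of the demands are good for it. At least $2^{4k^2R}/12$ vectors are heavy. We show that they have encodings too short for this to be possible.

Fix a heavy $y$. Let $Q_j$ be the set of $\sigma$ such that $(j,\sigma)=(j_\ell(F),\sigma_\ell(F))$ for some good $F$, and choose one such $F$ for each pair. The average of $|Q_j|$ is at least $2^k/12$. So the set $J$ of indices with $|Q_j|\ge2^k/24$ has size $r\ge R/24$.

Each tuple in $\prod_{j\in J}Q_j$ specifies $r$ tests. Run separately, these probe at most $r\tau$ cells of epoch $\ell$ in total. At most $kRt\le24rw^3$ cells belong to that epoch. The number of sets of at most $r\tau$ such cells is therefore at most
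\[
(24ew^3/\tau)^{r\tau}\le w^{4r\tau}\le2^{rk/4}.
\]
Hence one such set $C$ serves at least a $2^{-rk/4}$ fraction of the tuples. Let $Q'_j\subseteq Q_j$ consist of the vectors whose test probes no cell of epoch $\ell$ outside $C$. Then
\[
\prod_{j\in J}|Q'_j|\ge(2^k/24)^r\,2^{-rk/4}\ge2^{rk/2}.
\]
A subspace of $\mathbb R^k$ of dimension $d$ contains at most $2^d$ sign vectors, because some $d$ coordinates determine its elements. So the ranks of the sets $Q'_j$ add up to at least $rk/2$. Thus there are $D=\lceil kR/48\rceil$ good demands, all served by $C$, whose linear forms $y\mapsto\langle\sigma_\ell(F),y_{\ell,j_\ell(F)}\rangle$ are independent.

The encoding of $y$ has three parts.
\begin{enumerate}
\item The addresses and contents, after the last epoch, of the cells in $C$ and of all cells that belong to epochs $\ell-1,\dots,0$. These are at most $R\tau+tkR/(\beta-1)\le R\tau+kR/w$ cells. At $3w$ bits per cell, with padding, this takes $o(k^2R)$ bits.
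\item The $D$ demands, in $2kD$ bits.
\item The values of $kR-D$ coordinates of $y$ which, together with the $D$ linear forms, determine $y$. We use the lexicographically first such set of coordinates, so this takes $4k(kR-D)$ bits.
\end{enumerate}
The decoder simulates the preprocessing and the epochs before epoch $\ell$, none of which depends on $y$. It overwrites the cells listed in part~1, and runs each of the $D$ tests on its own copy of this memory. Every cell that these tests probe has its true content, so the answers are correct. By Lemma~\ref{lem:layers} they give the values of the $D$ forms, and part~3 then gives $y$.

The length of the encoding is at most $4k^2R-k^2R/24+o(k^2R)$. For large $n$ this contradicts the number of heavy vectors.
\end{proof}

\begin{theorem}\label{thm:dynamic}
Let $\log n\le w\le n$. Every data structure for dynamic minimum-cost flow needs
\[
\Omega\left(\frac{w\log n}{\log^2w}\right)
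\]
probes for some operation, even on narrow networks.

For $w=\Theta(\log n)$ this is $\Omega((\log n/\log\log n)^2)$, and for $w=n$ it is $\Omega(n/\log n)$.
\end{theorem}

\begin{proof}
If $t>w^2$ there is nothing to prove, because $w\ge\log n$. Otherwise Lemma~\ref{lem:epoch} applies. For each $\ell$, the test probes more than $\tau$ cells of epoch $\ell$ with probability at least $1/3-1/6$. No cell belongs to two epochs, so $4t\ge L\tau/6$. Now use~\eqref{eq:layers} and $\tau=\Omega(w/\log w)$.
\end{proof}

\section{Optimality}\label{sec:optimality}

A network occupies $O(n)$ cells, and a query may read all of them. This gives $O(1)$ probes per update and $O(n)$ probes per query. So at $w=n$, Theorems~\ref{thm:static} and~\ref{thm:dynamic} and Corollary~\ref{cor:amortized} are optimal up to a factor $O(\log n)$.

The hard instances of Theorem~\ref{thm:static} have large capacities, large costs and treewidth three. The following standard facts show that each of these features is needed.

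\begin{lemma}
Value queries can be answered with polynomial space and $O(\log n)$ probes if the capacities are polynomially bounded, or the costs are polynomially bounded, or the network is two-terminal series-parallel.
\end{lemma}

\begin{proof}
The function $\opt$ is convex and piecewise linear. It suffices to show that it has polynomially many pieces, since we can then store them and use binary search. The breakpoints are integers, and are at most the sum of the capacities. The slopes are distinct nonnegative integers, and are at most the sum of the costs, because each is the cost of a path in a residual network~\cite{amo}. Finally, a series composition adds two cost functions, and a parallel composition merges their pieces by slope. So a series-parallel network has at most one piece per arc.
\end{proof}

\section{Extensions and Variants}

\subsection{Lower Bound for Threshold Queries}

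A threshold query returns neither the low bits of the cost nor any part of the flow, so Theorem~\ref{thm:static} does not cover it. We use \emph{blocked lopsided set disjointness} instead. Alice holds $(j_1,\dots,j_N)\in\{1,\dots,B\}^N$, and Bob holds a set $Y\subseteq\{1,\dots,N\}\times\{1,\dots,B\}$. They must decide whether $(h,j_h)\notin Y$ for all $h$.

\begin{lemma}[\patrascu~\cite{patrascu-unifying}]\label{lem:lsd}
For every constant $\delta>0$, in any bounded-error randomized protocol for this problem, Alice sends $\Omega(N\log B)$ bits or Bob sends $\Omega(NB^{1-\delta})$ bits.
\end{lemma}

We encode Alice's input as a single integer of one long word. Chen, Verbin and Yu~\cite{cvy} used this encoding, with the same balance of parameters, for positions in a grammar-compressed string.

\begin{theorem}\label{thm:threshold}
Fix $\eps>0$, and let $\log n\le w\le n^{1/(2+\eps)}$. A demand oracle with $S$ cells needs $\Omega(w/\log(Sw))$ probes for threshold queries, even on narrow networks.

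For polynomial space and the largest permitted $w$, this is $\Omega(n^{1/2-\eps})$.
\end{theorem}

\begin{proof}
Let $B=2^b$ be the least power of two with $B\ge w^{1+\eps}$. Put $N=\lfloor w/(4b)\rfloor$, $K=Nb$, $\Lambda=4B$ and $T_i=2^{i+1}$. For $1\le h\le N$ the value $x_{hb}$ ranges over $[0,2B^h]$. Cut this range into $B$ \emph{segments} of length $2B^{h-1}$. The next $b$ folds map each segment isometrically onto the range of $x_{(h-1)b}$.

Alice starts from $x_0=1$. For $h=1,\dots,N$ she lets $x_{hb}$ be the preimage of $x_{(h-1)b}$ in segment $j_h$. Her demand is $F=x_K$. All these values are odd, so each lies in the interior of its segment.

Bob builds toll $hb$ from $2B$ arcs of capacity $B^{h-1}$, two for each $j\in\{1,\dots,B\}$. The two arcs cost $4j-2$ and $4j$ if $(h,j)\notin Y$, and both cost $4j-1$ if $(h,j)\in Y$. All other tolls are free. Putting $(h,j)$ into $Y$ increases $\phi_{hb}$ strictly in the interior of segment $j$, and does not change it elsewhere. The orbit does not depend on $Y$.

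Let $C$ be the optimal cost at demand $F$ when $Y=\emptyset$, which Alice can compute. By~\eqref{eq:opt}, $\opt(F)\le C$ holds exactly when $(h,j_h)\notin Y$ for all $h$. The network has at most $8BN\le w^{2+\eps}\le n$ arcs, and its numbers are below $2^{4K}\le2^w$.

Bob builds the oracle and Alice simulates the query $(F,C)$. She sends $t\lceil\log S\rceil$ bits of addresses, and he returns $tw$ bits. Apply Lemma~\ref{lem:lsd} with $\delta=\eps/(1+\eps)$, so that $B^{1-\delta}\ge w$. It gives $t=\Omega(w/\log S)$ or $t=\Omega(N)=\Omega(w/\log w)$.
\end{proof}

\begin{example}
For $B=N=2$ the parameters are $T_2=8$ and $T_1=4$. The demands $1,3,5,7$ encode $(j_1,j_2)=(1,1),(2,1),(2,2),(1,2)$, in this order.
\end{example}

We do not know whether threshold queries need $n^{1-o(1)}$ probes for some word size.

\subsection{Optimal Transport}

Capacities can be removed by a textbook transformation~\cite{amo}. Replace each arc $(a,b)$ of capacity $c$ by a new vertex that demands $c$ units. The new vertex can be supplied from $a$ at the cost of the arc and from $b$ at no cost, and the supply of $b$ grows by $c$. The result is an uncapacitated transportation problem with the same optimal cost. Its graph is a subdivision of the original one, so it is still planar with treewidth at most three. In our instances its numbers still fit in a word. A change of the demand changes two supplies, and a change of an arc cost changes one cost.

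Therefore the bounds for value queries in Theorems~\ref{thm:static} and~\ref{thm:dynamic} also hold for maintaining the optimal transport cost on such graphs, and so for maintaining the value of a sparse linear program.

\end{document}
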